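\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\TC}{\textsc{Tree Containment}\xspace}
\newcommand{\torso}{\operatorname{torso}}
\newcommand{\nb}{\operatorname{nb}}

\title{The Leading Constant in the Exponent of Tree Containment\\ Parameterized by Scanwidth or Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\TC asks whether a rooted phylogenetic network displays a given tree. Van Iersel, Jones and Weller solved it in $O(4^{k+k\log k}n+nm^2)$ time on networks with $n$ nodes and $m$ arcs, given a tree extension of scanwidth~$k$. We halve the leading term of the exponent and replace scanwidth by treewidth. Given a tree decomposition of width~$w$, our algorithm counts the embeddings of the tree in $2^{w\log w+O(w)}n$ time, for arbitrary degrees. If no decomposition is given, it takes $2^{(1+o(1))w\log w}n^{O(1)}$ expected time, where $w$ is the treewidth. The leading constant~$1$ is optimal under the Primal Pathwidth SETH (its randomized version for the second algorithm), even for binary networks parameterized by directed cutwidth. In that setting we prove, unconditionally, that the best constant equals the best exponent of \textsc{3-SAT} parameterized by pathwidth.
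\end{abstract}

\section{Introduction}

\paragraph*{Phylogenetics.}
When lineages hybridize or exchange genes, their history is described by a directed acyclic graph, called a \emph{phylogenetic network}~\cite{HRS10}. A short stretch of a genome is still inherited from one parent at a time, so its own history is a tree inside this network.

\paragraph*{Tree Containment.}
Checking a network against such a tree is the \TC problem: given a network~$N$ and a tree~$T$ with the same leaves, decide whether $N$ contains a subdivision of~$T$. The problem is NP-complete~\cite{KNTX08}. It is tractable on several classes of networks, among them those of bounded level~\cite{vISS10,Wel18}.

\paragraph*{Treewidth and Scanwidth.}
Scanwidth~\cite{BSW20} measures the tree-likeness of a network while respecting the direction of its arcs. It sits in the chain
\[
\text{treewidth}\ \le\ \text{node scanwidth}\ \le\ \text{scanwidth}\ \le\ \text{directed cutwidth}.
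\]
The choice of parameter can matter: Schestag and Zeh~\cite{SZ26} found a problem whose parameterized complexity differs between the first two.

\paragraph*{Parameterized Algorithms for Tree Containment.}
Van Iersel, Jones and Weller gave a $2^{O(w^2)}n$-time algorithm for binary networks of treewidth~$w$~\cite{vIJW23}. In the work closest to ours~\cite{vIJW26}, they obtained $O(4^{k+k\log k}n+nm^2)$ time, given a tree extension of scanwidth~$k$. They also excluded $2^{o(c\log c)}n^{O(1)}$ time for directed cutwidth~$c$ under the Exponential-Time Hypothesis (ETH), by adapting a reduction of Lokshtanov, Marx and Saurabh~\cite{LMS18} for \textsc{Disjoint Paths}. This leaves the constant in front of $k\log k$ anywhere in $(0,2]$. For \textsc{Disjoint Paths} in digraphs parameterized by pathwidth, Byun and Matsubayashi~\cite{BM26} showed that the corresponding constant is~$1$ under the Strong ETH (SETH).

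\paragraph*{Our Work.}
We solve \TC deterministically in $2^{w\log w+O(w)}n$ time, given a tree decomposition of width~$w$ (Theorem~\ref{thm:dp}). In particular, the bound of~\cite{vIJW26} improves to $2^{k\log k+O(k)}n$. The algorithm allows arbitrary degrees and computes weighted counts of embeddings. It thus covers node scanwidth and a counting variant, two directions proposed in~\cite{vIJW26}.

The decomposition need not be supplied: we obtain expected time $2^{(1+o(1))w\log w}n^{O(1)}$ from the network and the tree alone, where $w$ is the treewidth (Theorem~\ref{thm:free}).

Finally, consider the \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{Lam25}. It states that for no $\varepsilon>0$ can satisfiability of a 3-CNF formula~$\varphi$ be decided in $2^{(1-\varepsilon)p}|\varphi|^{O(1)}$ time, given a path decomposition of width~$p$ of its primal graph. We show that the constant~$1$ can be improved for binary networks parameterized by directed cutwidth \emph{if and only if} pw-SETH fails (Theorem~\ref{thm:hard}). Under this hypothesis, all four parameters above therefore have the same optimal constant.

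SETH implies pw-SETH. Using the weaker hypothesis matters because, as reported in~\cite{Gas26}, two recent preprints claim to refute ETH, and hence SETH. We have not examined those claims. We know of no implication from the failure of ETH to that of pw-SETH, and our three theorems are unconditional.

\paragraph*{Organization of the Paper.}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:dp} contains the dynamic program, and Section~\ref{sec:free} computes a decomposition for it. Section~\ref{sec:hard} proves the equivalence with satisfiability, and Section~\ref{sec:disc} lists remaining questions.

\section{Preliminaries and Definitions}\label{sec:prelim}

\paragraph*{Networks.}
A \emph{network} is a directed acyclic graph with a single source, the \emph{root}, which has out-degree one. Its sinks, the \emph{leaves}, have in-degree one and distinct labels. Every other node either has in-degree one and out-degree at least two, or is a \emph{reticulation}, with in-degree at least two and out-degree one. A \emph{phylogenetic tree} is a network without reticulations. A network is \emph{binary} if all total degrees are at most three. Throughout, $N$ is a network with $n$ nodes and $T$ is a phylogenetic tree with the same leaf labels. Logarithms are binary.

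\subsection{Network Width Measures}

Tree decompositions of~$N$ are those of its underlying undirected graph, and have $O(n)$ bags. A \emph{tree extension} of~$N$ is a rooted tree~$\Gamma$ on $V(N)$ in which the tail of every arc of~$N$ is an ancestor of its head. Let $GW_v$ be the set of arcs of~$N$ entering the subtree of~$\Gamma$ rooted at~$v$. The \emph{scanwidth} of~$\Gamma$ is $\max_v|GW_v|$. Its \emph{node scanwidth} counts the distinct tails of these arcs instead. Giving $v$ the bag that consists of~$v$ and those tails turns $\Gamma$ into a tree decomposition whose width is the node scanwidth.

The \emph{cutwidth} of a topological ordering is the largest number of arcs leaving a prefix. Such an ordering is a tree extension whose tree is a path. Minimizing over tree extensions or orderings defines the scanwidth, node scanwidth and \emph{directed cutwidth} of~$N$, and gives the chain in the introduction.

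\subsection{Tree Containment and Embeddings}

\begin{definition}[embedding]
An \emph{embedding} is a subgraph~$H$ of~$N$ that is isomorphic to a subdivision of~$T$, by an isomorphism preserving the root and the leaf labels. \TC asks whether an embedding exists.
\end{definition}

The condition on the root loses nothing, since any subdivision of~$T$ in~$N$ can be prolonged upwards to the root of~$N$. We identify an embedding~$H$ with its arc set. When $H$ is fixed, we regard the nodes of~$T$ as nodes of~$H$ and write $H(e)$ for the path that represents the arc~$e$ of~$T$. If the arcs of~$N$ have weights in a commutative semiring, the \emph{weight} of an arc set is the product of the weights of its arcs.

\section{Tree Containment Parameterized by Treewidth}\label{sec:dp}

Let a tree decomposition of~$N$ of width~$w$ be given. We first distribute the arcs of~$T$ over it so that each cut meets $O(w)$ tree nodes. A partial solution is then summarized by cancelling what its network part and its tree part have in common. Trying all pairs of summaries at a join would square the running time. We avoid this by showing that the two summaries of one embedding fit into a single ordered tree of size $O(w)$. In that tree only the network nodes need names, and one permutation supplies them.

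\subsection{Bounding the Number of Boundary Nodes}

Root the decomposition and hang every arc of~$N$, as a new leaf, below a bag containing its ends. Delete subtrees without such leaves, make the tree binary by copying bags, and skip nodes with one child. This gives a binary tree whose leaves correspond to the at most $wn$ arcs of~$N$. We call its nodes \emph{positions} and its root the \emph{top position}.

Let $N_t$ be the set of arcs below position~$t$. Let $\partial N_t$ consist of the root of~$N$ and all nodes incident with arcs both inside and outside~$N_t$. If $t$ has children $t_1,t_2$, then every non-root node of $\partial N_{t_1}\cup\partial N_{t_2}$ lies in the bag of~$t$. Hence
\begin{equation}\label{eq:bag}
|\partial N_{t_1}\cup\partial N_{t_2}|\le w+2 .
\end{equation}

Fix an order of the children of each node of~$T$. The \emph{guide path} $\pi(e)$ of an arc $e=xy$ of~$T$ starts with~$e$. If $y$ is not a leaf, it continues to the second child of~$y$, and then to first children until it reaches a leaf. Let $T_t$ be the set of arcs~$e$ of~$T$ such that the network arc entering this leaf lies in~$N_t$. Define $\partial T_t$ in the same way as $\partial N_t$, including the root of~$T$.

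Given an embedding~$H$, we say that $e$ \emph{passes} a node of~$H$ if that node lies on the image of~$\pi(e)$ and is not its first node. Part~(b) below is a constructive counterpart of the bound of Janssen et al.~\cite{JJKSW19} on the treewidth of display graphs.

\begin{lemma}\label{lem:guide}
Let $H$ be an embedding.
\begin{enumerate}[(a)]
\item Every node of~$H$ is passed by at most two arcs of~$T$, and the root by none.
\item $|\partial T_t|\le 4|\partial N_t|$ for every position~$t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The arc of~$H$ entering a non-root node~$z$ lies on $H(f)$ for exactly one tree arc~$f$. If $e$ passes~$z$, then $f$ lies on~$\pi(e)$. So either $e=f$, or the head of~$e$ is the tail of the lowest arc at or above~$f$ that does not lead to a first child.

(b) Let $x\in\partial T_t$ be a non-root node, incident with $e\in T_t$ and $e'\notin T_t$. Follow the images of $\pi(e)$ and $\pi(e')$ downwards from~$x$. One ends with an arc in~$N_t$ and the other does not, so their union contains a node $z\in\partial N_t$. This node is passed by $e$ or~$e'$, or it equals~$x$ and is passed by the arc entering~$x$. In each case $x$ is an end of an arc passing~$z$. By~(a), $|\partial T_t|\le 1+4(|\partial N_t|-1)$.
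\end{proof}

All boundaries can be computed bottom-up in $w^{O(1)}n$ time, stopping as soon as $|\partial T_t|>4(w+2)$ for some~$t$. In that case there is no embedding, so we assume that it does not occur.

\subsection{Algorithm Presentation}

\begin{definition}[fragment]
A \emph{fragment at~$t$} is a triple $(P,Q,M)$, where $P$ and~$Q$ are disjoint acyclic digraphs, possibly with parallel arcs, and $M\subseteq V(P)\times V(Q)$. Some nodes of~$P$ are \emph{named} by distinct elements of~$\partial N_t$, and some nodes of~$Q$ by distinct elements of~$\partial T_t$. Isomorphisms must preserve names. A node is \emph{matched} if it occurs in a pair of~$M$.
\end{definition}

A \emph{selection} is a set $H\subseteq A(N)$ containing all arcs that enter leaves. Its \emph{raw fragment} $F_t(H)=(P,Q,M)$ is defined as follows. The graph~$P$ consists of the arcs in $H\cap N_t$, their ends, and the root of~$N$. The graph~$Q$ consists of the arcs in~$T_t$, their ends, and the root of~$T$. These graphs contain the same labelled leaves. The relation~$M$ pairs the two roots, and the two copies of each of those leaves. Nodes in $\partial N_t$ or $\partial T_t$ carry their own names, and no other labels are kept.

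We simplify fragments by three rules, each of which decreases the total number of nodes and arcs.
\begin{enumerate}[(R1)]
\item Suppress an unnamed, unmatched node of~$P$ of in-degree one and out-degree one.
\item Let $uv\in A(P)$, $xy\in A(Q)$ and $(v,y)\in M$. If $u$ is matched or has out-degree at least two in~$P$, delete both arcs and add $(u,x)$ to~$M$. We say that $xy$ is \emph{cancelled}.
\item Let $(v,y)\in M$. If $v$ and~$y$ are unnamed, have no incident arcs, and occur in no other pair, delete both nodes and the pair.
\end{enumerate}
To \emph{reduce} a fragment, apply the rules in a fixed deterministic order until none applies, and take a canonical form of the result.

Let $t$ have children $t_1,t_2$, and let $\sigma_1,\sigma_2$ be fragments at these children. To obtain $\sigma_1\oplus\sigma_2$, take their disjoint union, identify nodes with equal names, erase the names not in $\partial N_t$ or~$\partial T_t$, and reduce. The \emph{signature} $\sigma_t(H)$ of a selection is the result of reducing $F_t(H)$ if $t$ is a leaf position, and is $\sigma_{t_1}(H)\oplus\sigma_{t_2}(H)$ otherwise. It depends only on $H\cap N_t$.

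Lemma~\ref{lem:list} will provide, for each inner position~$t$, a set~$\mathcal L_t$ of pairs of fragments that contains $(\sigma_{t_1}(H),\sigma_{t_2}(H))$ for every embedding~$H$. The algorithm fills tables~$\chi_t$ bottom-up, with missing entries equal to zero. At a leaf position there are at most two choices of $H\cap N_t$, and we add the weight of each to the entry of its signature. At an inner position we set
\begin{equation}\label{eq:rec}
\chi_t[\sigma]=\sum_{\substack{(\sigma_1,\sigma_2)\in\mathcal L_t\\ \sigma_1\oplus\sigma_2=\sigma}}\chi_{t_1}[\sigma_1]\cdot\chi_{t_2}[\sigma_2].
\end{equation}
The output is the entry, at the top position, of the \emph{trivial} fragment, which consists only of the two roots and their pair.

\subsection{Correctness}

\begin{lemma}\label{lem:raw}
For every selection~$H$, the signature $\sigma_t(H)$ is isomorphic to a fragment obtained from $F_t(H)$ by applying rules until none applies.
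\end{lemma}
\begin{proof}
We use induction; leaf positions are immediate. Up to erasing names, $F_t(H)$ is the union of $F_{t_1}(H)$ and $F_{t_2}(H)$. These share no arcs, and every node they share is named in both. A rule application in one of them remains valid in the union. Indeed, (R1) and (R3) remove unnamed nodes, which the other fragment does not contain, and the condition of~(R2) survives the addition of arcs and pairs. So we can perform the sequences for $t_1$ and~$t_2$ in $F_t(H)$, followed by the sequence used for~$\oplus$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $H$ be an embedding, and let $(P,Q,M)$ arise from $F_t(H)$ by applying rules until none applies. Regard all its nodes as nodes of~$H$.
\begin{enumerate}[(a)]
\item All pairs of~$M$ have the form $(z,z)$. In each of $P$ and~$Q$, a node has at most one parent, and this parent is its nearest proper ancestor in~$H$ that belongs to the same graph.
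\item At most $35(w+2)$ nodes of~$H$ occur in $P$ or~$Q$.
\item If $t$ is the top position, the fragment is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Throughout the process, an unmatched node has the same degrees as in the raw fragment. We show by induction that (R1) suppresses only nodes outside~$T$, and that (R2) is applied only with $u=x$ and $v=y$.

A node suppressed by~(R1) is not in~$\partial N_t$, so all its arcs in~$H$ lie in~$N_t$. It therefore has in- and out-degree one in~$H$, and is not a node of~$T$. In~(R2), we have $v=y$ by induction. The node~$u$ belongs to~$T$, as it is matched or has two children. The arc~$uv$ represents a path of~$H$ whose inner nodes were suppressed. Hence $u=x$, and this path is $H(xy)$. This also proves~(a).

Put $Z=\partial T_t\cup(\partial N_t\cap V(H))$, so that $|Z|\le5(w+2)$. Call a tree arc~$e$ \emph{residual} if it was not cancelled, and either $e\in T_t$ or $H(e)$ has an arc in~$N_t$. Every arc of $P$ or~$Q$ represents all or part of a residual arc. We claim that there are at most $3(|Z|-1)$ residual arcs.

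By Lemma~\ref{lem:guide}(a), at most $2(|Z|-1)$ arcs pass a node of~$Z$. Let $e=xy$ be a residual arc that passes none. Then the arcs on the image of~$\pi(e)$ lie all inside or all outside~$N_t$. The latter would imply $e\notin T_t$, so $e$ would not be residual. Hence they lie inside~$N_t$, and $e\in T_t$. As $e$ passes no node of~$\partial T_t$, all arcs of~$\pi(e)$ lie in~$T_t$.

Let $x'y'$ be the lowest arc of~$\pi(e)$ that was not cancelled. Then $y'$ is matched, being the final leaf or the tail of a cancelled arc. All inner nodes of $H(x'y')$ have been suppressed, so $x'y'$ is an arc of both $P$ and~$Q$. Since (R2) does not apply, $x'$ is unmatched and has out-degree one in~$P$. Thus $x'$ is not the root, and exactly one of its two or more out-arcs in~$H$ lies in~$N_t$. It follows that $x'\in Z$, and so $x'=x$. Moreover, $x$ determines~$e$, because $H(e)$ starts with that unique out-arc. This accounts for at most $|Z|-1$ further arcs and proves the claim.

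Now suppose that a node $z\notin Z$ occurs in the fragment and is not an end of a residual arc. If $z$ is not in~$T$, then (R1) applies to it. Otherwise $z$ had an arc in the raw fragment and has lost all its arcs by cancellation, so (R3) applies. Both cases are impossible. Hence at most $|Z|+6(|Z|-1)$ nodes occur, which gives~(b). At the top position $|Z|=1$, which gives~(c).
\end{proof}

\begin{lemma}\label{lem:accept}
A selection is an embedding if and only if its signature at the top position is trivial.
\end{lemma}
\begin{proof}
``$\Rightarrow$'' follows from Lemmas~\ref{lem:raw} and~\ref{lem:size}(c).

``$\Leftarrow$'': Call $(P,Q,M)$ \emph{correct} if some isomorphism from a subdivision of~$Q$ onto~$P$ maps $y$ to~$v$ for all $(v,y)\in M$. The trivial fragment is correct. Undoing (R1) subdivides an arc of~$P$. Undoing (R2) adds an arc to each graph, between corresponding nodes, and possibly removes a pair. Undoing (R3) adds two paired isolated nodes. All three operations preserve correctness. By Lemma~\ref{lem:raw}, the raw fragment at the top position is correct, which says that the selection is an embedding.
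\end{proof}

\paragraph*{Running Time.}
Canonical forms of $s$-vertex graphs can be computed in $\exp(s^{1/2+o(1)})$ time~\cite{BL83}. A fragment of size $O(w)$ can be encoded, with its names, as a graph on $O(w\log(w+1))$ vertices. It can therefore be reduced in $2^{O(w)}$ time.

\begin{lemma}\label{lem:list}
For each position~$t$ with children $t_1,t_2$, one can compute in $2^{O(w)}w!$ time a set~$\mathcal L_t$ of pairs of fragments of size $O(w)$ that contains $(\sigma_{t_1}(H),\sigma_{t_2}(H))$ for every embedding~$H$.
\end{lemma}
\begin{proof}
Put $B=\partial N_{t_1}\cup\partial N_{t_2}$ and $Y=\partial T_{t_1}\cup\partial T_{t_2}$. Let $H$ be an embedding, with children ordered as in~$T$. By Lemma~\ref{lem:raw}, its two signatures are isomorphic to fragments $(P_j,Q_j,M_j)$, $j=1,2$, as in Lemma~\ref{lem:size}. Let $U$ be the set of nodes of~$H$ occurring in them. Then $|U|\le70(w+2)$. Also $Y\subseteq U$, because named nodes are never deleted.

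Let $R$ be the tree on~$U$ in which the parent of a node is its nearest proper $H$-ancestor in~$U$, ordered according to the preorder of~$H$. We record the shape of~$R$ as an unlabelled ordered tree, together with the following data.
\begin{enumerate}[(i)]
\item For each node and each of $P_1,Q_1,P_2,Q_2$: whether the node belongs to that graph, and whether it has a parent there.
\item For each node: whether it is matched in~$M_1$, whether it is matched in~$M_2$, whether it lies in~$B$, and whether it lies in~$Y$.
\item A permutation of~$B$ that begins with the elements of $B\cap U$ in preorder.
\end{enumerate}
By Lemma~\ref{lem:size}(a), the shape, (i) and~(ii) determine both fragments apart from their names. The names from~$B$ are given by~(iii). The names from~$Y$ need no further data: these nodes appear in the preorder of~$R$ in the same order as in the known preorder of~$T$.

There are at most $4^s$ ordered trees on $s$ nodes, and we store twelve bits per node. By~\eqref{eq:bag}, there are thus $2^{O(w)}(w+2)!=2^{O(w)}w!$ possible records. We decode all of them, ignore the ill-formed ones, take canonical forms, and remove duplicates using a trie.
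\end{proof}

\begin{theorem}\label{thm:dp}
Given $N$, $T$ and a tree decomposition of~$N$ of width~$w$, \TC can be decided deterministically in $2^{w\log w+O(w)}n$ time. With the same number of steps and semiring operations, one can compute the total weight of all embeddings.
\end{theorem}
\begin{proof}
By induction on~\eqref{eq:rec}, $\chi_t[\sigma]$ is the total weight of those sets $H\cap N_t$ that have signature~$\sigma$ and whose pair of child signatures lies in~$\mathcal L_s$ for every inner position~$s$ at or below~$t$. Each such set is counted once, since it determines all its signatures. By Lemmas~\ref{lem:accept} and~\ref{lem:list}, the output is the total weight of the embeddings. The Boolean semiring gives the decision problem. With the tables stored in tries, each of the $O(wn)$ positions takes $2^{O(w)}w!$ steps.
\end{proof}

Unit weights count the embeddings. If instead each reticulation picks one incoming arc independently, with the weights as probabilities, and all other arcs have weight one, then the output is the probability that the resulting displayed tree is~$T$. The conversion of tree extensions from Section~\ref{sec:prelim} gives the following.

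\begin{corollary}\label{cor:sw}
Given a tree extension of scanwidth~$k$, or just of node scanwidth~$k$, \TC can be solved deterministically in $2^{k\log k+O(k)}n$ time.
\end{corollary}

\section{Tree Containment Without a Given Decomposition}\label{sec:free}

To keep the constant~$1$ for a network of treewidth~$w$, we need a decomposition of width $(1+o(1))w$. The approximation scheme of Korhonen and Lokshtanov~\cite{KL23} takes $w^{O(w/\varepsilon)}n^4$ time, which is too much for this purpose, so we use a randomized variant. The reduction to terminal cliques, the splitting along minimum separators and the idea of enlarging terminals are theirs. We replace their branching by a cheap random step, whose errors are repaired periodically.

In this section graphs are undirected, and $\nb(C)$ is the set of vertices outside~$C$ with a neighbor in~$C$. The graph $\torso_G(X)$ has vertex set~$X$, with two vertices adjacent if some path of~$G$ joins them without inner vertices in~$X$. A connected set~$C$ that contains a vertex~$a$ and avoids a set~$F$ is \emph{$(a,F)$-important} if $|\nb(C')|>|\nb(C)|$ for every connected $C'\supsetneq C$ avoiding~$F$. We use three known results.
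\begin{enumerate}[(K1)]
\item For a graph of treewidth~$w$, a tree decomposition of width at most $2w+1$ can be found in $2^{O(w)}n$ time~\cite{Kor21}.
\item Let $W$ be a bag of size $h+1$ in a tree decomposition of~$G$ of width~$h$ with at most $n$ bags. Given $X\supseteq W$ and a tree decomposition of $\torso_G(X)$ of width less than~$h$, one can find in polynomial time a tree decomposition of~$G$ of width at most~$h$, with at most $n$ bags and fewer bags of size $h+1$~\cite[Lemma~5.6]{KL23}.
\item There are at most $4^h$ sets~$C$ that are $(a,F)$-important with $|\nb(C)|\le h$, and they can be listed in $4^hn^{O(1)}$ time. This is the bound on important separators~\cite{Mar06,CLL09}, applied between~$a$ and a new vertex adjacent to all of~$F$.
\end{enumerate}

\subsection{Instances with Terminal Cliques}

Fix integers $r\ge20$ and $h\ge r^2$, and put $\delta=\lceil h/r^2\rceil$ and $b=h-2r\delta>0$. An \emph{instance} is a graph~$G$ with cliques~$W_i$, the \emph{terminals}, indexed by a subset of $\{1,\dots,r\}$. Let $\widehat W$ be their union, and let $\kappa_{ij}$ be the maximum number of vertex-disjoint $W_i$--$W_j$ paths. Let $\mu$ be one plus the number of non-adjacent vertex pairs.

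A \emph{solution} is a set $X\supseteq\widehat W$ with a tree decomposition of $\torso_G(X)$ of width less than~$h$. A set~$X$ is \emph{good} if $\torso_G(X)$ has treewidth less than~$b$. For $0\le d\le\delta$, the instance is \emph{$d$-promising} if some good~$X$ satisfies $|W_i\setminus X|\le\delta+d$ for all~$i$. In that case $|W_i|\le b+2\delta\le h$.

A \emph{separation} $(A,S,B)$ partitions $V(G)$ so that no edge joins $A$ to~$B$. If $W_i\subseteq A\cup S$, then \emph{cutting off $A$ at~$i$} means deleting~$A$, making $S$ a clique, replacing $W_i$ by~$S$, and discarding all other terminals that are disjoint from~$B$.

\begin{lemma}\label{lem:cut}
Cutting off $A$ at~$i$ decreases no $\kappa_{jl}$ between remaining indices. Suppose further that $X$ is good, that $K\subseteq A\cup S$ is a clique of~$G$ or of $\torso_G(X)$, and that $G[A\cup S]$ contains $|S|$ disjoint paths from $S$ to~$K$. Then the new graph has a good set $X'\supseteq X\setminus A$ with $|S\setminus X'|\le|K\setminus X|$.
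\end{lemma}
\begin{proof}
Paths through~$A$ can be shortcut in the clique~$S$, and paths to the old~$W_i$ can be stopped when they first meet~$S$. This proves the first claim.

For the second, we may assume that $K$ is a clique of~$G$, since adding its missing edges does not change the torso. Let $V_s$ be the vertex set of the path starting at $s\in S$, and let $V_v=\{v\}$ for $v\in B$. These are the branch sets of a minor model of the new graph~$G'$ in~$G$. Put $X'=\{v: V_v\cap X\ne\emptyset\}$. For $v\in X'$, the set $V_v\cap X$ is connected in $\torso_G(X)$. An edge $uv$ of $\torso_{G'}(X')$ yields a path of~$G$ from $V_u\cap X$ to $V_v\cap X$ without inner vertices in~$X$. So $\torso_{G'}(X')$ is a minor of $\torso_G(X)$, and $X'$ is good. The paths starting in $S\setminus X'$ end in distinct vertices of $K\setminus X$.
\end{proof}

We simplify instances by repeating the first applicable step of the following list.
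\begin{enumerate}[(S1)]
\item If some terminal has more than $h$ vertices, report failure. If $|\widehat W|\le h$, solve the instance with the single bag~$\widehat W$.
\item Discard a terminal that is contained in another.
\item Suppose there are $i\ne j$ and a separation $(A,S,B)$ with $A,B\ne\emptyset$, $W_i\subseteq A\cup S$, $W_j\subseteq B\cup S$ and $|S|=\kappa_{ij}$. Replace the instance by two: cut off $A$ at~$i$ in one, and $B$ at~$j$ in the other.
\end{enumerate}
A separation for~(S3) is found by trying one vertex of~$A$ and one of~$B$ and computing a minimum cut. Solutions of the two instances can be glued along bags containing the clique~$S$. By Menger's theorem and Lemma~\ref{lem:cut}, with $K=W_i$ and $K=W_j$ respectively, both instances are $d$-promising if the original is. Their values of~$\mu$ sum to at most the original value: they share no non-adjacent pair, and the pairs in $A\times B$ disappear. So simplification takes polynomial time.

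Call an instance \emph{simple} if no step applies. It then has at least two terminals, all of them non-empty.

\subsection{Two Random Steps}

A \emph{push} chooses distinct indices $i,j$, and then vertices $a_i\in W_i$ and $a_j\in W_j$, uniformly at random. For $l\in\{i,j\}$, it adds to~$W_l$ one neighbor of~$a_l$ outside~$W_l$, if there is one. It then makes both sets cliques again.

\begin{lemma}\label{lem:push}
A push in a simple instance increases $\kappa_{ij}$ and decreases no other $\kappa$-value. If the instance is $d$-promising with $d<\delta$, then the result is $(d+1)$-promising with probability at least~$r^{-6}$.
\end{lemma}
\begin{proof}
No value decreases, since the graph and the terminals only grow. Suppose that a set~$S$, of size equal to the old~$\kappa_{ij}$, meets all paths between the two new terminals. As (S3) did not apply, the old graph $G-S$ has at most one component. So $S$ contains one of the two new terminals, say that of index~$i$. Since $\kappa_{ij}\le|W_i|$, this terminal did not grow and $S=W_i$. Thus $a_i$ has no neighbor outside~$W_i$. Also $a_i\notin W_j$, as otherwise $W_j\subseteq W_i$. But then $W_i\setminus\{a_i\}$ meets all $W_i$--$W_j$ paths, contradicting $\kappa_{ij}=|S|$.

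For the second claim, take an inclusion-minimal good set~$X$ with $|W_l\setminus X|\le\delta+d$ for all~$l$. We show that two terminals each have at least $\delta$ vertices outside~$X$. Otherwise, choose $l$ such that all terminals except possibly~$W_l$ have fewer. If $X\subseteq W_l$, then $X$ is a clique, so $|X|\le b$ and $|\widehat W|\le b+2r\delta=h$. This is excluded by~(S1).

Now take a chordal supergraph of $\torso_G(X)$ with cliques of size at most~$b$. A chordal graph is complete or has two non-adjacent simplicial vertices, so this one has a simplicial vertex $x\notin W_l$. Deleting $x$ from it leaves a supergraph of $\torso_G(X\setminus\{x\})$. Hence $X\setminus\{x\}$ is good and satisfies the same bounds, contradicting minimality.

Consequently $a_i,a_j\notin X$ with probability at least $r^{-2}(\delta/h)^2\ge r^{-6}$. In that event, each new edge joins two neighbors of a vertex outside~$X$, so the torso of~$X$ is unchanged. Each terminal gains at most one vertex.
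\end{proof}

A \emph{cleanup} treats the indices in increasing order, skipping those that have been discarded. A \emph{candidate} for~$i$ is a set~$C$ with $|\nb(C)|+|C\cap\widehat W|\le h$ that is $(a,F)$-important for some $a\in W_i$ and $F\subseteq\widehat W$. The cleanup chooses uniformly among doing nothing and, for each candidate~$C$, cutting off $C$ at~$i$ with $S=\nb(C)$. By~(K3), there are at most $1+h2^{rh}4^h\le2^{2rh}$ options.

Solutions can be carried back through both random steps. For a push nothing needs to be done. After cutting off~$C$, add $C\cap\widehat W$ to the solution and attach the bag $\nb(C)\cup(C\cap\widehat W)$ to a bag containing $\nb(C)$. Neither step increases~$\mu$.

\begin{lemma}\label{lem:clean}
A cleanup turns a $\delta$-promising instance into a $0$-promising one with probability at least $2^{-2r^2h}$.
\end{lemma}
\begin{proof}
Suppose that, when $i$ is treated, some good set~$X$ contains all terminals of smaller index and misses at most $2\delta$ vertices of each terminal. It suffices to find one option after which this holds with index~$i$ included. If $W_i\subseteq X$, do nothing.

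Otherwise take $a\in W_i\setminus X$, let $C_0$ be its component in $G-X$, and put $K=\nb(C_0)$ and $F=\widehat W\setminus C_0$. The set~$K$ is a clique of $\torso_G(X)$, so $|K|\le b$. Among the connected sets $C\supseteq C_0$ avoiding~$F$, choose one that minimizes $|\nb(C)|$ and, subject to this, is maximal. It is $(a,F)$-important. It is also a candidate, since $|\nb(C)|\le b$ and $C\cap\widehat W\subseteq\widehat W\setminus X$ has at most $2r\delta$ elements.

The graph $G[(C\cup\nb(C))\setminus C_0]$ contains $|\nb(C)|$ disjoint paths from $\nb(C)$ to~$K$. Otherwise a smaller set~$Z$ would meet all such paths. The component of $G-Z$ containing~$C_0$ would then lie in~$C$ and have all its neighbors in~$Z$, contradicting the choice of~$C$. So Lemma~\ref{lem:cut} applies with $K\subseteq X$, and cutting off~$C$ is the required option.
\end{proof}

\begin{lemma}\label{lem:solve}
There is a randomized algorithm that, on an $n$-vertex instance, runs in $2^{O(r^6h)}n^{O(1)}$ time and returns a solution or reports failure. On $0$-promising instances it returns a solution with probability at least~$1/2$.
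\end{lemma}
\begin{proof}
We define a recursive procedure with arguments $(I,d)$, called initially with $d=0$. It simplifies~$I$, leaving simple instances $I_1,\dots,I_s$ with $\sum_q\mu(I_q)\le\mu(I)$. If $d<\delta$, a \emph{trial} is a push followed by a call with $d+1$, and we put $\gamma=r^{-6}$. If $d=\delta$, a trial is a cleanup followed by a call with~$0$, and we put $\gamma=2^{-2r^2h}$. On each~$I_q$ the procedure makes
\[
R_q=\left\lceil\frac{4\mu(I)}{\gamma\,\mu(I_q)}\right\rceil
\]
independent trials. If every~$I_q$ is solved by some trial, it glues the solutions.

Along a path of the recursion, the $\kappa$-values never decrease, and each push increases one that was at most~$h$. The path thus contains at most $\binom r2(h+1)\le r^2h$ pushes and at most $r^2h/\delta\le r^4$ cleanups. Moreover, $\sum_qR_q\mu(I_q)^2\le(5/\gamma)\mu(I)^2$, and $\gamma$ depends only on the depth. The number of calls at any depth is therefore at most
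\[
n^4\,(5r^6)^{r^2h}\,\bigl(5\cdot2^{2r^2h}\bigr)^{r^4}=2^{O(r^6h)}n^4 .
\]
This gives the time bound.

Finally, we show by induction from the deepest calls that a call on a $d$-promising instance succeeds with probability at least~$1/2$. By Lemmas~\ref{lem:push} and~\ref{lem:clean}, each trial succeeds with probability at least $\gamma/2$. So $I_q$ remains unsolved with probability at most $(1-\gamma/2)^{R_q}\le2/(\gamma R_q)\le\mu(I_q)/(2\mu(I))$. These probabilities sum to at most~$1/2$.
\end{proof}

\begin{theorem}\label{thm:free}
Given only $N$ and~$T$, \TC can be solved by a randomized algorithm that never errs and takes $2^{(1+o(1))w\log w}n^{O(1)}$ expected time, where $w$ is the treewidth of~$N$.
\end{theorem}
\begin{proof}
Use (K1) to find a decomposition of width $h_0\le2w+1$, and put $r=20+\lfloor(\log h_0)^{1/7}\rfloor$. While the current width~$h$ is at least~$r^2$, take a largest bag~$W$. For every partition of~$W$ into $r$ parts, make the parts terminal cliques and run Lemma~\ref{lem:solve} $n^2$ times. A solution remains one when the added edges are removed, so if one is found, improve the decomposition by~(K2). Otherwise stop. There are $O(wn)$ rounds, taking $2^{O(r^6w)}n^{O(1)}=2^{o(w\log w)}n^{O(1)}$ time in total. Then apply Theorem~\ref{thm:dp}.

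As observed in~\cite{KL23}, some partition raises the treewidth by at most $3\lceil(h+1)/r\rceil$. To see this, take an optimal decomposition of maximum degree three in which each vertex of~$W$ lies in a leaf bag of its own. Cut a walk around the tree into $r$ segments with at most $\lceil(h+1)/r\rceil$ of these leaves each. Add the corresponding vertices to all bags on their segment. Every bag is visited at most three times.

For this partition, the whole vertex set is good whenever $w+1+3\lceil(h+1)/r\rceil\le b$. That inequality follows from $(1-5/r)h\ge w+2r+4$. Hence, except with probability $O(wn)2^{-n^2}$, the final width is at most
\[
\max\Bigl\{r^2,\ \frac{w+2r+4}{1-5/r}\Bigr\}=(1+o(1))w .
\]
The width never exceeds $2w+1$, so the exceptional event contributes $O(1)$ to the expected time of the last step.
\end{proof}

\section{Hardness Assuming pw-SETH}\label{sec:hard}

\paragraph*{From Satisfiability to Token Programs.}
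Consider $k$ \emph{wires} and $k$ \emph{tokens}, divided into blocks of $q\ge2$ wires and $q$ tokens each. A \emph{placement} puts the tokens of each block bijectively on its wires. A \emph{token program} is a sequence of operations of two kinds. A \emph{shuffle} of a block allows its tokens to be rearranged arbitrarily. A \emph{test}, given by a non-empty set~$R$ of token--wire pairs, requires that token~$i$ lie on wire~$j$ for some $(i,j)\in R$. The program is \emph{feasible} if the initial placement and the shuffles can be chosen so that all tests are passed. Storing an assignment in several permutations is an idea also used in~\cite{BM26}. Here the permutations must also be rewritable.

\begin{lemma}\label{lem:program}
Given a 3-CNF formula~$\varphi$ and a path decomposition with bags of size at most~$p$, one can construct in $2^{o(p)}|\varphi|^{O(1)}$ time a token program with $k=(1+o(1))p/\log p$ wires that is feasible if and only if $\varphi$ is satisfiable.
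\end{lemma}
\begin{proof}
Assume that $p$ is large. Traverse the decomposition, keeping the variables of the current bag in a memory of $p$ bits. This gives polynomially many steps, each of which overwrites one bit with a freely chosen value or checks a clause on at most three bits. All checks can be passed if and only if $\varphi$ is satisfiable.

Let $q=\lceil p/\log^2p\rceil$ and $\beta=\lfloor\log q!\rfloor=(1+o(1))p/\log p$. Split the memory into $g=\lceil p/\beta\rceil$ groups of $\beta$ bits, padding the last. Use $g+1$ blocks, so that $k=(g+1)q=(1+o(1))p/\log p$. At any time, each group is held by one block, through a fixed surjection from the $q!$ arrangements onto $\{0,1\}^\beta$. The remaining block is spare.

One test can forbid any one combination of arrangements of some blocks: it asks that some token of these blocks be elsewhere. To check a clause, forbid every violating combination on the at most three blocks involved. To overwrite a bit held by block~$B$, shuffle the spare block~$B'$, and forbid every pair of arrangements of $B$ and~$B'$ whose strings differ at any other bit. From then on $B'$ holds the group and $B$ is spare. Each step needs at most $(q!)^3=2^{o(p)}$ tests.
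\end{proof}

\paragraph*{From Token Programs to Tree Containment.}
As in~\cite{LMS18}, a test is passed by routing an extra path through a vacated place. As in~\cite{KNTX08,vIJW26}, a pair of sibling leaves of~$T$ enforces each path. We handle one token at a time, which keeps the cutwidth within an additive constant of~$k$.

\begin{construction}\label{con:net}
We grow a collection of directed paths. To \emph{connect} one path to another, append a new node to the first, then a new node to the second, and add an arc from the former node to the latter. Start with a path called the \emph{spine}, consisting of the root, and connect it to each of $k$ initially empty paths, the wires.

To \emph{open} a demand~$d$, append a node~$r_d$ to the spine, and create a node~$s_d$, a leaf~$\ell_d$, and arcs $r_ds_d$ and $s_d\ell_d$. The demand has an \emph{entry path}, which starts with~$s_d$, and an initially empty \emph{exit path}. To \emph{close} it, append a leaf~$\ell'_d$ to its exit path.

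To \emph{insert} a token, open a new demand and connect its entry path to each wire of the token's block. To \emph{remove} the token, connect each of these wires to the exit path of that demand, and close the demand.

Now insert all tokens and translate the operations in order.
\begin{itemize}
\item For a shuffle, remove all tokens of the block, and then insert them all.
\item For a test~$R$, open a demand~$d$. Then treat each token~$i$ in turn. Remove it. For each~$j$ with $(i,j)\in R$, connect the entry path of~$d$ to wire~$j$, and then wire~$j$ to the exit path of~$d$. Insert~$i$ again. After the last token, close~$d$.
\end{itemize}
Finally, remove all tokens and append a leaf~$\ell_0$ to the spine. Replace every node of in- and out-degree one by a path $z_1z_2z_3z_4$ with additional arcs $z_1z_3$ and $z_2z_4$. The result is a binary network~$N$.

Number the demands $1,\dots,D$ in the order of opening. The binary tree~$T$ consists of a path from its root through $r_1,\dots,r_D$ to~$\ell_0$, and the arcs $r_ds_d$, $s_d\ell_d$ and $s_d\ell'_d$ for all~$d$.
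\end{construction}

\begin{lemma}\label{lem:net}
The order of creation gives a topological ordering of~$N$ of cutwidth at most $k+7$. Moreover, $T$ has an embedding in~$N$ if and only if the program is feasible.
\end{lemma}
\begin{proof}
Before the final replacements, a cut contains at most one arc from each wire and from the spine, at most three arcs from entry and exit paths, and at most one further arc. Placing each $z_1,\dots,z_4$ consecutively adds at most two arcs. The replacements do not affect the existence of disjoint paths, so we ignore them below.

An embedding exists if and only if there are pairwise node-disjoint paths from $s_d$ to~$\ell'_d$ for all~$d$. Such paths form an embedding together with the spine and the arcs $r_ds_d$ and $s_d\ell_d$. Conversely, an embedding contains the spine and these arcs, since the paths from the root to $\ell_0$ and to each~$\ell_d$ are unique. In the embedding, the lowest common ancestor of $\ell_d$ and~$\ell'_d$ lies strictly below that of $\ell_d$ and~$\ell_0$, which is~$r_d$. So it is~$s_d$. The subtrees below the nodes~$s_d$ are disjoint and contain the required paths.

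Suppose that such paths exist. The path of a demand follows its entry path, then a single wire, then its own exit path, because no other exit path leads to its leaf. Tokens that are present simultaneously therefore use distinct wires, and we obtain a placement between any two operations. While token~$i$ is removed during a test, all other wires remain occupied. Hence $i$ returns to the wire it left, and tests do not change the placement. The path of the test's own demand enters some wire~$j$ while some token~$i$ with $(i,j)\in R$ is removed. This wire must be that of~$i$, so the test is passed.

Conversely, take a feasible run and route each token demand along the wire of its token. For each test choose a pair $(i,j)\in R$ that passes it. Route its demand through the two nodes appended to wire~$j$ for this pair, which no token path uses. These paths are disjoint.
\end{proof}

\paragraph*{From Tree Containment Back to Satisfiability.}
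The next lemma shows that the reduction loses nothing in the leading constant.

\begin{lemma}\label{lem:back}
Given binary $N$ and~$T$ and a topological ordering of~$N$ of cutwidth~$c$, one can construct in $2^{O(c)}n^{O(1)}$ time a 3-CNF formula, with a path decomposition of width $c\log c+O(c)$, that is satisfiable if and only if an embedding exists.
\end{lemma}
\begin{proof}
Consider partial labellings of the arcs of~$N$ by arcs of~$T$ that obey the following local conditions. The arcs at the root and at the leaves carry the corresponding arcs of~$T$. At any other node, either no incident arc is labelled, or exactly one in-arc is labelled, say by~$xy$. In the latter case, either exactly one out-arc is labelled and it carries~$xy$, or two out-arcs carry the two out-arcs of~$y$. An embedding gives such a labelling. Conversely, the labelled arcs form a tree, and following it from the root shows that it is an embedding.

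Let $C_i$ be the set of arcs leaving the first $i$ nodes, and let $L_i$ be the set of leaves among the later nodes. The labels on~$C_i$ form an antichain~$S_i$ of at most $c$ tree arcs whose descendant leaves are exactly~$L_i$. As shown in~\cite[Section~3.1]{vIJW26}, there are at most $4^c$ such antichains, and they can be listed. Indeed, start from the highest arcs whose descendant leaves all lie in~$L_i$. Each antichain results from at most $2c$ decisions to keep an arc or to replace it by its two child arcs.

Encode $S_i$ by $2c$ bits. For each $a\in C_i$, use a pointer of $\lceil\log(c+1)\rceil$ bits that selects an element of~$S_i$ or no label. Require that all codes are valid, that an arc has the same label in consecutive cuts, and that the local conditions hold. Each constraint involves $O(c)$ bits, so it can be written with $2^{O(c)}$ clauses.

The path decomposition moves from cut $i-1$ to cut~$i$ as follows. It adds the code of~$S_i$ and the pointers of the out-arcs of the $i$th node. It then replaces the pointers of the continuing arcs one at a time, and drops the remaining old variables. The width is $c\log c+O(c)$. Splitting long clauses by the usual chains of new variables adds at most two.
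\end{proof}

\begin{theorem}\label{thm:hard}
For every $\alpha\ge0$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every $\varepsilon>0$, \TC on binary inputs can be solved in $2^{(\alpha+\varepsilon)c\log c}n^{O(1)}$ time, given a topological ordering of cutwidth~$c$.
\item For every $\varepsilon>0$, \textsc{3-SAT} can be solved in $2^{(\alpha+\varepsilon)p}|\varphi|^{O(1)}$ time, given a path decomposition of width~$p$.
\end{enumerate}
The same equivalence holds for randomized algorithms.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:program} and~\ref{lem:net} turn a formula into an equivalent instance of size $2^{o(p)}|\varphi|^{O(1)}$ with $c\log c\le(1+o(1))p$. Lemma~\ref{lem:back} turns an instance into an equivalent formula of size $2^{O(c)}n^{O(1)}$ with $p\le(1+o(1))c\log c$. Both reductions are deterministic and run within these size bounds. In each direction, apply the assumed algorithm with $\varepsilon/2$.
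\end{proof}

\begin{corollary}
Let $k$ be the treewidth, node scanwidth, scanwidth or directed cutwidth of the network. Unless pw-SETH fails, there is no $\varepsilon>0$ for which \TC can be solved in $2^{(1-\varepsilon)k\log k}n^{O(1)}$ time, even on binary inputs. The same holds if $k$ is the width of a supplied decomposition, tree extension or ordering.
\end{corollary}

\section{Discussion}\label{sec:disc}

Under pw-SETH, the leading term of the exponent of \TC is $k\log k$ for every parameter~$k$ between treewidth and directed cutwidth. Any advantage of scanwidth over treewidth for this problem then lies in the lower-order terms. These may well decide which algorithm is faster in practice: the factor $2^{O(w)}$ in Lemma~\ref{lem:list} is large, and we have not tried to reduce it.

Randomness is used only to find the decomposition. Without it, (K1) and Theorem~\ref{thm:dp} give $2^{2w\log w+O(w)}n$ time from $N$ and~$T$ alone. For scanwidth and treewidth we have proved only that pw-SETH implies optimality, and we do not know whether the converse holds. It would also be interesting to know whether the constant~$1$ can be attained when polytomies are soft, the setting studied in~\cite{BW25}.

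\begin{thebibliography}{99}\small

\bibitem{BL83} L.~Babai and E.~M. Luks. Canonical labeling of graphs. STOC 1983.

\bibitem{BSW20} V.~Berry, C.~Scornavacca and M.~Weller. Scanning phylogenetic networks is NP-hard. SOFSEM 2020.

\bibitem{BW25} S.~Bruchhold and M.~Weller. Exploiting low scanwidth to resolve soft polytomies. arXiv:2511.20771, 2025.

\bibitem{BM26} D.~Byun and A.~Matsubayashi. A faster algorithm for fewer vertex-disjoint paths parameterized by treewidth. arXiv:2609.29294, 2026.

\bibitem{CLL09} J.~Chen, Y.~Liu and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55, 2009.

\bibitem{Gas26} S.~Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.

\bibitem{HRS10} D.~H. Huson, R.~Rupp and C.~Scornavacca. \emph{Phylogenetic Networks: Concepts, Algorithms and Applications}. Cambridge University Press, 2010.

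\bibitem{vIJW23} L.~van Iersel, M.~Jones and M.~Weller. Embedding phylogenetic trees in networks of low treewidth. \emph{Discrete Math. Theor. Comput. Sci.} 25(2), 2023.

\bibitem{vIJW26} L.~van Iersel, M.~Jones and M.~Weller. Tree containment parameterized by scanwidth. arXiv:2605.31071, 2026.

\bibitem{vISS10} L.~van Iersel, C.~Semple and M.~Steel. Locating a tree in a phylogenetic network. \emph{Inform. Process. Lett.} 110, 2010.

\bibitem{JJKSW19} R.~Janssen, M.~Jones, S.~Kelk, G.~Stamoulis and T.~Wu. Treewidth of display graphs: bounds, brambles and applications. \emph{J. Graph Algorithms Appl.} 23, 2019.

\bibitem{KNTX08} I.~A. Kanj, L.~Nakhleh, C.~Than and G.~Xia. Seeing the trees and their branches in the network is hard. \emph{Theoret. Comput. Sci.} 401, 2008.

\bibitem{Kor21} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.

\bibitem{KL23} T.~Korhonen and D.~Lokshtanov. An improved parameterized algorithm for treewidth. STOC 2023. Numbering as in arXiv:2211.07154.

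\bibitem{Lam25} M.~Lampis. The primal pathwidth SETH. SODA 2025. arXiv:2403.07239.

\bibitem{LMS18} D.~Lokshtanov, D.~Marx and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.} 47, 2018.

\bibitem{Mar06} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351, 2006.

\bibitem{SZ26} J.~Schestag and N.~Zeh. The first known problem that is FPT with respect to node scanwidth but not treewidth. arXiv:2602.06903, 2026.

\bibitem{Wel18} M.~Weller. Linear-time tree containment in phylogenetic networks. RECOMB-CG 2018.

\end{thebibliography}

\end{document}
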